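\documentclass{LMCS}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\def\entail{\Vdash}
\def\Nat{\mathbb{N}}
\def\Int{\mathbb{Z}}
\def\Id{\mathrm{Id}}
\def\val{\mathrm{val}}
\def\vect{\mathrm{vec}}
\def\lev{\mathrm{lev}}
\def\expo{\mathsf{exp}}
\def\NP{\textsc{np}}
\def\NEXP{\textsc{nexptime}}

\begin{document}

\title[Protocol Insecurity modulo AC]{Protocol Insecurity modulo Associativity and Commutativity is NEXPTIME-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{AC theories, deducibility constraints, active intruders, security protocols, complexity}
\subjclass{F.3.1, F.2.2}

\begin{abstract}
We study the search for attacks by an active intruder on a bounded number of protocol sessions, in the presence of an operator that is associative and commutative (AC) and satisfies no other law. The corresponding deducibility constraints are known to be undecidable when participants may use unrestricted pattern matching. We show that the problem is decidable, and \NEXP-complete, for {\em executable} constraints, in which participants compute with the same operations as the intruder, as they do in the applied $\pi$-calculus. The upper bound allows disequations. It holds for any disjoint combination of AC operators with exclusive-or, Abelian groups and a subterm convergent theory, and for Diffie-Hellman exponentiation with AC exponents. It rests on a small model theorem for linear constraints on the numbers of paths in an acyclic graph. The lower bound needs only one AC operator and names. Thus, in contrast with the Dolev-Yao and exclusive-or intruders, insecurity modulo AC is provably not in \NP. Finally, we show that the problem becomes undecidable as soon as a participant may cancel a known summand from a message it receives.
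\end{abstract}

\maketitle

\section{Introduction}

When the number of sessions of a security protocol is bounded, the search for an attack is a constraint problem. One has to choose the messages received by the honest participants so that each can be deduced from the messages sent before it, and so that the participants' tests succeed. For the Dolev-Yao intruder this problem is \NP-complete~\cite{RT03}. It stays in \NP\ for exclusive-or~\cite{CKRT03}, for subterm convergent theories~\cite{Baudet05}, and for an associative, commutative and idempotent operator~\cite{ACRT11}. The usual method is to show that a minimal attack is small, so that it can be guessed and then checked by ground deduction.

Tiu, Gor\'e and Dawson~\cite{TGD10} reduced ground deduction, under any disjoint combination of AC-convergent theories, to elementary problems in the component theories. They solved constraints only for the Dolev-Yao intruder, and left the extension to AC-convergent theories as future work. The most basic of these theories is AC itself. It models multisets, counters and products of exponents, and it is what remains of many richer theories once their other equations have been removed by computing variants~\cite{CD05}. It is also a theory on which the usual method fails. Consider the constraints
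$$
a \entail^? x \qquad\qquad a,\ x+b \entail^? z .
$$
If the intruder sends $x=\lambda a$, and then adds up $\mu$ copies of $x+b$ and $\nu$ copies of $a$, it obtains $z=(\lambda\mu+\nu)a+\mu b$. So the coefficients satisfy a non-linear inequality. In a group the intruder could subtract $x$ from $x+b$, and the product would disappear. Modulo AC it does not. Bursuc, Comon-Lundh and Delaune~\cite{BCD07} proved that well-formed constraints modulo AC are undecidable, and gave a decision procedure for a restricted class. AC has since been listed among the theories that make insecurity undecidable (see, e.g., \cite[Section~1.2]{ACRT11}).

Well-formed constraints, however, let a participant receive a pattern such as $x+y$ and go on to use $y$. This is an operation that the theory does not provide. In the applied $\pi$-calculus~\cite{AF01}, a participant can only apply function symbols to what it has received, and compare the results. We call the constraints that arise in this way {\em executable}. To our knowledge their decidability modulo AC has been open, even without encryption.

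We settle this question and determine the complexity. Satisfiability of executable constraints, with equations and disequations, is in \NEXP\ for every disjoint combination of a subterm convergent theory with any number of AC, ACU, ACUI, exclusive-or and Abelian group operators (Theorem~\ref{thm:upper}). It is \NEXP-complete whenever an AC or ACU operator is present (Theorem~\ref{thm:lower}). Both results extend to exponentiation with AC exponents (Theorem~\ref{thm:exp}). Executability cannot be relaxed to unambiguous matching: patterns $x+y$ in which $x$ is already known suffice for undecidability (Theorem~\ref{thm:undec}). The lower bound also limits what can be hoped for from the programme of~\cite{TGD10}. Elementary deduction modulo AC is in \NP, but constraint solving is not, so no procedure can solve these constraints by guessing polynomially many elementary deductions of polynomial size.

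Section~\ref{sec:model} defines the theories and the constraints. Section~\ref{sec:paths} proves the small model theorem for path counts, which is the main new tool, and Section~\ref{sec:upper} derives the decision procedure from it. Section~\ref{sec:arith} shows that linear equations together with inequalities $z\ge xy$ are \NEXP-hard. Section~\ref{sec:lower} encodes such systems as constraints. Section~\ref{sec:exp} treats exponentiation, and Section~\ref{sec:rel} discusses related work.

\section{Deducibility constraints under AC theories}
\label{sec:model}

We fix an equational theory $E$ which is the union of theories $E_0,E_1,\ldots,E_k$ with pairwise disjoint signatures. The theory $E_0$, which may be empty, is {\em subterm convergent}. That is, it is presented by a finite convergent rewrite system $R$ over a finite signature $\Sigma_0$, and the right side of each rule is either a proper subterm of its left side or an irreducible ground term. This covers pairing, hashing, symmetric and asymmetric encryption, and signatures, with explicit destructors. Each $E_i$ with $i\geq 1$ is a {\em sum theory}. It has an AC symbol, written $+$ when $i$ is clear, and a semiring $S_i$ of coefficients, as in one of the following rows.
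$$
\begin{array}{l|l|l}
\hbox{theory} & \hbox{further equations} & S_i\\ \hline
\hbox{AC} & \hbox{none} & \Nat\\
\hbox{ACU} & x+0\approx x & \Nat\\
\hbox{ACUI} & x+0\approx x,\quad x+x\approx x & \hbox{the Booleans}\\
\hbox{exclusive-or} & x+0\approx x,\quad x+x\approx 0 & \Int/2\Int\\
\hbox{Abelian groups} & x+0\approx x,\quad x+(-x)\approx 0 & \Int
\end{array}
$$

A {\em message} is an element of the free algebra of $E$ generated by a countably infinite set of names. We use the standard description of this algebra by normal forms (see, e.g., \cite{BS96,CR05}). Every message can be written, in a unique way, in exactly one of the following forms.
\begin{enumerate}[(1)]
\item A name. It is its own {\em head} and has no {\em children}.
\item $f(u_1,\ldots,u_n)$, where $f\in\Sigma_0$, the $u_j$ are messages, and no left side of $R$ matches $f(u_1,\ldots,u_n)$. Its head is $f$ and its children are the $u_j$.
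\item For some $i\geq1$, a finite linear combination $\sum c_a a$, with non-zero coefficients in $S_i$, of distinct messages $a$ whose head is not $i$. Combinations of the form $1a$ are excluded, and so is the empty combination if $E_i$ is AC. Its head is $i$ and its children are the $a$.
\end{enumerate}\medskip
Matching in (2) is syntactic along the symbols of $\Sigma_0$, and a repeated variable must match equal messages. A message whose head is not $i$ is {\em $i$-alien}. Every message $u$ has a vector of coefficients $\vect_i(u)$, indexed by the $i$-alien messages. It is the unit vector at $u$ if $u$ is $i$-alien. The map $\vect_i$ is injective, and is linear with respect to the operations of $E_i$.

The names that occur in the constraint system under consideration are {\em private}, and all others are {\em public}. A message $u$ is {\em deducible} from a set $\Gamma$ of messages, written $\Gamma\entail u$, if it lies in the subalgebra generated by $\Gamma$ and the public names. A name of the system can be made known to the intruder by including it in $\Gamma$.

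\begin{defi}
\label{def:system}
An {\em executable constraint system} $C$ consists of a list
$$
\Gamma_1\entail^? x_1;\ \cdots;\ \Gamma_n\entail^? x_n
$$
and a finite set of {\em tests} $s\approx t$ or $s\not\approx t$. Here $x_1,\ldots,x_n$ are distinct variables, $\Gamma_1\subseteq\cdots\subseteq\Gamma_n$ are finite sets of terms, the variables of $\Gamma_j$ are among $x_1,\ldots,x_{j-1}$, and those of the tests are among $x_1,\ldots,x_n$. A {\em solution} is an assignment $\sigma$ of messages to the variables which satisfies the tests and has $\Gamma_j\sigma\entail x_j\sigma$ for every $j$.
\end{defi}

We often describe a system as a sequence of {\em outputs} and {\em inputs}, so that $\Gamma_j$ is the set of terms output before $x_j$ is input. The upper bound will hold when terms are given as directed acyclic graphs, and the lower bound when they are written out in full.

\begin{rem}
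Take a finite set of sessions whose participants receive messages, compute terms from them, branch on equalities, and send messages. Once an interleaving and the branches taken have been guessed, what remains is an executable system. Disclosure of a secret $s$ is expressed by a last input $x$ and the test $x\approx s$. Conversely, an executable system is satisfiable exactly when the single role which performs its outputs, inputs and tests, and then sends a fresh secret, is insecure. So our bounds are also bounds for protocol insecurity.
\end{rem}

\begin{rem}
There is no need to forbid further existential variables in the tests. They can be treated as inputs that come after a final output of all private names, at which point every message is deducible. What Definition~\ref{def:system} forbids is only that such a variable be sent out.
\end{rem}

\section{Counting paths under linear constraints}
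\label{sec:paths}

A strictly lower triangular $n\times n$ matrix $U$ over $\Nat$ describes an acyclic multigraph with $U_{ij}$ edges from $i$ to $j$. The entries of
$$
U^*=\Id+U+U^2+\cdots=(\Id-U)^{-1}
$$
count its paths. In Section~\ref{sec:upper} the intruder will choose some entries of $U$, and the tests will be linear constraints on $U^*$. These constraints have degree up to $n-1$ in the unknowns. They can nevertheless be solved, because the set of positions that the intruder controls has a particular shape.

Throughout this section $n\geq2$, the sets $I,J\subseteq\{1,\ldots,n\}$ are fixed, and
$$
F=\{(i,j)\in I\times J \mid j<i\}.
$$
A matrix is {\em supported on $F$} if its entries outside $F$ are zero.

\begin{lem}
\label{lm:change}
Let $A$ be a strictly lower triangular integer matrix and let $N=A^*$.
\begin{enumerate}[(1)]
\item If $B$ is supported on $F$, then so is $K=B+BNB+BNBNB+\cdots$.
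\item If $K$ is supported on $F$, then so is $B=K-KNK+KNKNK-\cdots$.
\end{enumerate}
In both cases $K=B+BNK$ and $(A+B)^*=N+NKN$.
\end{lem}
\proof
If $X$ and $Y$ are supported on $F$ and $X_{ik}N_{kl}Y_{lj}\neq0$, then $i\in I$, $j\in J$ and $j<l\leq k<i$. So $XNY$ is supported on $F$. The two series are finite, and $K=B+BNK$ can be read off from either. Since $(\Id-A)N=\Id$,
$$
(\Id-A-B)(N+NKN)=\Id+(K-B-BNK)N=\Id .
$$
\qed

Thus, for fixed $A$, linear constraints on $(A+B)^*$ are linear in $K$. The difficulty is to keep $B$ non-negative. We use the following standard fact about integer points of polyhedra; see \cite[Theorem~17.1 and its proof]{Schrijver86}.

\begin{prop}
\label{prop:ip}
Let $P=\{x\in\mathbb{R}^d\mid Mx\leq b\}$, where the entries of $M$ and $b$ are integers of absolute value at most $c\geq1$. Every integer point of $P$ has the form $x_0+m_1p_1+\cdots+m_rp_r$, where $r\leq d$, the $m_t$ are positive integers, $x_0$ is an integer point of $P$, the $p_t$ are integer vectors with $Mp_t\leq0$, and all entries of $x_0$ and the $p_t$ have absolute value at most $((d+1)c)^{d+2}$.
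\end{prop}

\begin{thm}[Small path counts]
\label{thm:paths}
Let $S$ be $\Nat$ or $\Int$. Let $\Lambda$ be a finite system of linear inequalities in the entries of an $n\times n$ matrix, with coefficients and constants in $\{-1,0,1\}$. Let $U$ be a strictly lower triangular matrix over $S$ whose entries outside $F$ have absolute value at most $n$, and suppose $U^*$ satisfies $\Lambda$. Then there is a matrix $U'$ over $S$ which agrees with $U$ outside $F$, whose entries have $2^{O(n^2\log n)}$ bits, and such that $U'^*$ satisfies $\Lambda$.
\end{thm}
\proof
Put $e=(4n+4)(n^2+1)$. Suppose that $\theta\geq n$, and that $A$ is strictly lower triangular with entries of absolute value at most $\theta$. The entries of $N=A^*$ are bounded by $2^n\theta^n\leq\theta^{2n}$. So the condition that $N+NKN$ satisfy $\Lambda$ is a linear system in fewer than $n^2$ entries of $K$, with coefficients and constants bounded by $\theta^{4n+2}$. For this system, with or without the constraints $K\geq0$, the bound of Proposition~\ref{prop:ip} is at most $H=\theta^e$.

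If $S=\Int$, take $\theta=n$ and let $A$ be $U$ with the entries in $F$ set to zero. By Lemma~\ref{lm:change}(1), the system has an integer solution supported on $F$. So it has one with entries bounded by $H$, and Lemma~\ref{lm:change}(2) turns this into the required $U'$. From now on let $S=\Nat$.

\medskip\noindent{\em Separating small and large entries.}
Let $\theta_0=n$ and $\theta_{s+1}=\theta_s^{2e}$. For some $s\leq n^2$, no entry of $U$ lies in the interval $(\theta_s,\theta_{s+1}]$. Put $\theta=\theta_s$ and $H=\theta^e$. Write $U=A+B$, where $A$ holds the entries that are at most $\theta$, and $B$ holds those that exceed $H^2$. Then $B$ is supported on $F$. Let $N=A^*$, and let $K$ be as in Lemma~\ref{lm:change}(1).

The entry $K_{ij}$ counts the paths from $i$ to $j$ whose first and last edges belong to $B$. Every non-zero entry of $K$ therefore exceeds $H^2$. Moreover, for all $i,k,l,j$,
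\begin{equation}
\label{eq:concat}
K_{ij}\geq K_{ik}N_{kl}K_{lj}.
\end{equation}
Indeed, concatenating three paths counted on the right gives a path counted on the left. This map is injective, because a path in an acyclic graph visits $k$ and $l$ at most once.

\medskip\noindent{\em Levels.}
Let $P$ be the polyhedron of the non-negative matrices $X$ which vanish wherever $K$ does, and for which $N+NXN$ satisfies $\Lambda$. It contains $K$. By Proposition~\ref{prop:ip},
$$
K=X_0+m_1P_1+\cdots+m_rP_r, \qquad 1\leq m_1\leq\cdots\leq m_r,\qquad r<n^2,
$$
where $X_0$ and the $P_t$ are non-negative integer matrices with entries at most $H$. If $K_{ij}>0$ then $K_{ij}>H$, so some $P_t$ is non-zero at $(i,j)$. Let $\lev(i,j)$ be the largest such $t$. Since $r+1\leq H$,
\begin{equation}
\label{eq:level}
m_{\lev(i,j)}\leq K_{ij}\leq H^2m_{\lev(i,j)}.
\end{equation}
Suppose $K_{ik}N_{kl}K_{lj}>0$. By (\ref{eq:concat}), $K_{ij}$ exceeds both $H^2K_{ik}$ and $H^2K_{lj}$. With (\ref{eq:level}), this gives
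\begin{equation}
\label{eq:order}
\lev(i,j)>\lev(i,k)\qquad\hbox{and}\qquad\lev(i,j)>\lev(l,j).
\end{equation}

\medskip\noindent{\em Choosing new multipliers.}
Put $m'_t=H^{2\cdot3^t}$ and $K'=X_0+\sum_t m'_tP_t$. Then $K'$ lies in $P$, has the same support as $K$, and satisfies (\ref{eq:level}) with $m'$ in place of $m$. We claim that $K'NK'\leq K'$ entrywise. Suppose $(K'NK')_{ij}>0$. Then $K_{ij}>0$ by (\ref{eq:concat}), and $t=\lev(i,j)\geq2$ by (\ref{eq:order}). Using (\ref{eq:order}) for each non-zero summand,
$$
(K'NK')_{ij}\leq n^2\theta^{2n}(H^2m'_{t-1})^2\leq H^5(m'_{t-1})^2\leq(m'_{t-1})^3=m'_t\leq K'_{ij}.
$$

Let $B'$ be obtained from $K'$ by Lemma~\ref{lm:change}(2), so that $B'=K'-B'NK'$. The entry $(B'NK')_{ij}$ involves only entries $B'_{ik}$ with $k>j$. If these satisfy $0\leq B'_{ik}\leq K'_{ik}$, then
$$
0\leq(B'NK')_{ij}\leq(K'NK')_{ij}\leq K'_{ij},
$$
and hence $0\leq B'_{ij}\leq K'_{ij}$. By downward induction on $j$ we get $0\leq B'\leq K'$.

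So $U'=A+B'$ is a matrix over $\Nat$ which agrees with $U$ outside $F$, and $U'^*=N+NK'N$ satisfies $\Lambda$. Its entries are at most $\theta+H^{2+2\cdot3^{n^2}}$, where $H=\theta^e$ and $\theta\leq n^{(2e)^{n^2}}$. This gives the stated bound.
\qed

\section{Small attacks and decidability}
\label{sec:upper}

We represent a solution, together with the deductions that justify it, as a circuit. We first bound the number of its gates, and then use Theorem~\ref{thm:paths} to bound its coefficients. In this section $C$ is an executable system, and ``polynomial'' means polynomial in the size of $C$.

\subsection{Circuits}

A {\em circuit} is a finite sequence of {\em gates}, each of one of the following kinds:
\begin{enumerate}[$\bullet$]
\item a name;
\item a {\em copy} of an earlier gate;
\item a {\em symbol gate} $f(g_1,\ldots,g_n)$, where $f\in\Sigma_0$ and the $g_j$ are earlier gates;
\item an {\em $i$-sum gate} $\sum w_jg_j$, where the $g_j$ are earlier gates and the {\em weights} $w_j$ are in $S_i$, and are not all zero if $E_i$ is AC.
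\end{enumerate}\medskip
Each gate $g$ evaluates to a message $\val(g)$. The operations $+$, $-$ and $0$ of $E_i$ are special cases of $i$-sum gates. We assume that every circuit begins with gates for all the subterms of the ground right sides of $R$.

A gate is {\em creative} if it is a name, a symbol gate to which no rule of $R$ applies, or an $i$-sum gate whose value has head $i$.

\begin{lem}
\label{lm:origin}
The value of a non-creative gate is the value of an earlier gate. Every child of the value of any gate is the value of an earlier gate.
\end{lem}
\proof
By induction on the position of the gate. For a non-creative gate the second claim follows from the first and the induction hypothesis. Names, copies and creative symbol gates are immediate. If a rule applies to a symbol gate, then its value is a ground right side of $R$, or is reached from the value of an argument by passing to children zero or more times. In both cases it is an earlier value. For an $i$-sum gate $g$, each member of the support of $\vect_i(\val(g))$ is the value of an argument or a child of such a value, so it is an earlier value. These members are the children of $\val(g)$ if $g$ is creative. Otherwise the only one is $\val(g)$ itself.
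\qed

\begin{defi}
An {\em attack} on $C$ is a circuit, divided into {\em protocol gates} and {\em intruder gates}, with the following properties.
\begin{enumerate}[(1)]
\item There is one protocol gate for each subterm of $C$ or of a ground right side of $R$. The gates of $x_1,\ldots,x_n$ occur in this order, and each is a copy of an intruder gate. Every other protocol gate computes its term from the gates of the immediate subterms.
\item An intruder gate is a public name, a symbol or sum gate over intruder gates, or a copy of the gate of a term in some $\Gamma_j$. In the last case, if $j>1$, it comes after the gate of $x_{j-1}$.
\item The values of the protocol gates satisfy the tests of $C$.
\end{enumerate}
\end{defi}

By the definition of deducibility, $C$ is satisfiable if and only if there is an attack on it. We may assume that the intruder gates have pairwise distinct values, since a repetition can be deleted and its uses redirected to the first occurrence.

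\begin{lem}
\label{lm:few}
If $C$ is satisfiable, then there is an attack on $C$ in which all but polynomially many gates are public names.
\end{lem}
\proof
Take an attack whose intruder gates have distinct values. By Lemma~\ref{lm:origin}, a non-creative intruder gate has the value of a protocol gate. So there are only polynomially many non-creative gates.

We {\em mark} the values of all protocol gates. For each non-creative symbol gate we also fix a rule $l\to r$ that applies to it, and mark the messages matched by the proper subterms of $l$. Polynomially many messages are marked, and all of them are gate values.

Choose a distinct fresh public name $n_u$ for each unmarked gate value $u$. We define maps $\delta$ and $\delta_i$ on gate values by recursion on children. Let
$$
\delta_i(u)=\sum_a \vect_i(u)(a)\,\delta(a),
$$
where the sum is taken in $E_i$, and let
$$
\delta(u)=\left\{
\begin{array}{ll}
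n_u & \hbox{if $u$ is unmarked,}\\
u & \hbox{if $u$ is a marked name,}\\
f(\delta(u_1),\ldots,\delta(u_m)) & \hbox{if $u=f(u_1,\ldots,u_m)$ is marked and has head $f\in\Sigma_0$,}\\
\delta_i(u) & \hbox{if $u$ is marked and has head $i$.}
\end{array}\right.
$$
Thus $\delta_i(u)=\delta(u)$ unless $u$ is unmarked and has head $i$. The endomorphism of the free algebra that sends each $n_u$ to $u$, and fixes the other names, sends $\delta(u)$ to $u$. Hence $\delta$ is injective. We need two further facts.
\begin{enumerate}[(a)]
\item If $g=f(g_1,\ldots,g_m)$ is a symbol gate with a marked value, then
$$
\delta(\val(g))=f(\delta(\val(g_1)),\ldots,\delta(\val(g_m))).
$$
For creative $g$ this is the definition. Otherwise let $l\to r$ be the chosen rule, let $\tau$ be the matching substitution, and put $\tau'(x)=\delta(x\tau)$. For every proper subterm $t$ of $l$, and every subterm $t$ of $r$, the message $t\tau$ is marked. So $\delta(t\tau)=t\tau'$, by induction on $t$. The right side above is then $l\tau'=r\tau'=\delta(r\tau)$.
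\item If $g=\sum w_jg_j$ is an $i$-sum gate, then $\delta_i(\val(g))=\sum w_j\delta_i(\val(g_j))$. This holds because $\vect_i$ is linear.
\end{enumerate}\medskip

We now replace the gates so that each value $u$ becomes $\delta(u)$. The protocol gates are left as they are. Their values are all marked, so (a) and (b) show that they compute the new values correctly. The tests still hold because $\delta$ is injective.

An intruder gate with an unmarked value $u$ is replaced by the name $n_u$. An intruder name, copy or symbol gate with a marked value is left as it is, using (a). It remains to treat the intruder's $i$-sum gates with marked values.

We claim that, for every intruder gate $d$, the message $\delta_i(\val(d))$ is an $S_i$-linear combination of messages $\delta(\val(d'))$, where $d'$ ranges over the intruder gates up to and including $d$. This is trivial unless $\val(d)$ is unmarked and has head $i$. In that case $d$ is creative, since its value is not that of a protocol gate. So $d$ is an $i$-sum gate, and the claim follows from (b) by induction. Now let $g$ be an intruder $i$-sum gate with a marked value. By (b) and the claim, $\delta(\val(g))=\delta_i(\val(g))$ is a linear combination of the new values of earlier intruder gates. We replace $g$ by that combination.

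The result is an attack. Every intruder gate in it that is not a name comes from a gate with a marked value, and there are polynomially many of those.
\qed

\subsection{Changing the weights}

Fix an attack. We regard each intruder sum gate as having a weight, possibly zero, on every earlier intruder gate, and we call these weights {\em free}. We look for linear conditions under which they can be changed.

For each $i\geq1$, call a gate an {\em $i$-leaf} if it is not an $i$-sum gate and its value is $i$-alien. We define a strictly lower triangular matrix $U_i$ over $S_i$, indexed by the gates.
\begin{enumerate}[$\bullet$]
\item The row of an $i$-sum gate consists of its weights.
\item The row of an $i$-leaf is zero.
\item Any other gate has a value with head $i$ and is not creative. Its row has a single $1$, at the first gate with the same value. This gate is earlier, by Lemma~\ref{lm:origin}.
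\end{enumerate}\medskip
Let $U_i'$ result from $U_i$ by changing free weights. For a gate $g$, define a vector $c_i'(g)$, indexed by the $i$-alien gate values, by
\begin{equation}
\label{eq:coef}
c_i'(g)(a)=\sum\{\,(U_i'^*)_{gh}\mid h \hbox{ is an $i$-leaf and } \val(h)=a\,\}.
\end{equation}
The leaves and values in this definition are always those of the {\em original} attack. So $c_i'(g)$ is the unit vector at $\val(g)$ if $g$ is an $i$-leaf, and is $\sum_h(U_i')_{gh}\,c_i'(h)$ otherwise. We write $c_i(g)$ for the vector obtained from $U_i$ itself. By induction on $g$, it equals $\vect_i(\val(g))$.

\begin{lem}
\label{lm:reweight}
Suppose that new free weights satisfy the following, for all $i\geq1$ and all gates $g,h$:
\begin{enumerate}[(1)]
\item $c_i'(g)=c_i'(h)$ if and only if $c_i(g)=c_i(h)$;
\item $c_i'(g)\neq0$ if $E_i$ is AC.
\end{enumerate}
Then the circuit with the new weights is an attack, and two gates have equal values in it if and only if they did originally.
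\end{lem}
\proof
Condition (2) ensures that the new weights are permitted. Write $\val'$ for the new values. We prove the following for each initial segment of the circuit, by induction on its length. There is an injective map $u\mapsto u'$ on the values of its gates such that $\val'(g)=\val(g)'$; the messages $u$ and $u'$ have the same head; and if $u=f(u_1,\ldots,u_m)$ has head $f\in\Sigma_0$, then the children of $u'$ are $u_1',\ldots,u_m'$, in this order.

Assume this for the gates before $g$. Then for each such gate $h$ and each $i$,
\begin{equation}
\label{eq:newval}
\val'(h)=\sum_a c_i'(h)(a)\,a' .
\end{equation}
This follows by a subsidiary induction on $h$, going through the three kinds of rows of $U_i'$. By linearity, (\ref{eq:newval}) also holds for $h=g$ if $g$ is an $i$-sum gate. The messages $a'$ in it are distinct and $i$-alien. We now extend the map to $g$.
\begin{enumerate}[$\bullet$]
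\item If $g$ is a name or a copy, the claim follows at once from the induction hypothesis.
\item Suppose $g$ applies $f\in\Sigma_0$ to gates with values $u_1,\ldots,u_m$. Matching inspects only heads, children of messages with head in $\Sigma_0$, and equalities between these. So the same rules match $f(u_1,\ldots,u_m)$ and $f(u_1',\ldots,u_m')$, with corresponding substitutions. If some rule matches, then $\val(g)$ is an earlier value $u$, and $\val'(g)=u'$. If none does, then $\val'(g)$ has head $f$ and children $u_1',\ldots,u_m'$. It equals an earlier $v'$ exactly when $v=f(u_1,\ldots,u_m)$.
\item Suppose $g$ is an $i$-sum gate. For an earlier gate $h$, (\ref{eq:newval}) and condition (1) give
$$
\val'(g)=\val'(h)\iff c_i'(g)=c_i'(h)\iff c_i(g)=c_i(h)\iff\val(g)=\val(h).
$$
It remains to compare heads when $\val(g)$ is not an earlier value. Then $\val(g)$ has head $i$, by Lemma~\ref{lm:origin}. If $\val'(g)$ were $i$-alien, then by (\ref{eq:newval}) it would be $a'$ for an earlier value $a$. This contradicts the equivalences above.
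\end{enumerate}\medskip
The tests are equations and disequations between gate values, so they are preserved.
\qed

\begin{lem}
\label{lm:names}
If $C$ is satisfiable, then there is an attack on $C$ with polynomially many gates.
\end{lem}
\proof
Start from Lemma~\ref{lm:few}, with distinct values for the intruder gates. Let $G$ be the set of gates other than the intruder's name gates. It has polynomial size. We {\em keep} the following messages:
\begin{enumerate}[(a)]
\item the values of the gates in $G$, and of the arguments of symbol gates;
\item for each $i$ and each pair $g,h\in G$ with $c_i(g)\neq c_i(h)$, one index at which these vectors differ;
\item for each $i$ and each $g\in G$, two members of the support of $c_i(g)$, or the whole support if it is smaller.
\end{enumerate}\medskip
Call an intruder name gate {\em spare} if its name is not kept. By (a), a spare gate is the only gate with its value, and is used only through free weights. Set all those weights to zero. For $g\in G$, the vector $c_i'(g)$ is then $c_i(g)$ with the coordinates of the spare names erased. Name gates retain their unit vectors.

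Condition (1) of Lemma~\ref{lm:reweight} holds for $g,h\in G$ by (b). By (c), if either of $c_i(g)$ and $c_i'(g)$ has at most one non-zero coordinate, then the two are equal. This gives condition (1) when $h$ is a name gate, and also condition (2). So we still have an attack. The spare gates are now unused and can be deleted.
\qed

\begin{thm}[Decidability]
\label{thm:upper}
Every satisfiable executable system has an attack with polynomially many gates, whose weights have at most exponentially many bits. Satisfiability of executable constraint systems modulo $E$ is in \NEXP.
\end{thm}
\proof
Take an attack with $m$ gates, where $m\geq2$ is polynomial (Lemma~\ref{lm:names}). The vectors $c_i'$ depend only on the weights of $i$-sum gates, so we treat each $i$ separately. If $S_i$ is finite, there is nothing to do. Otherwise, let $\Lambda$ consist of the following constraints:
\begin{enumerate}[$\bullet$]
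\item $c_i'(g)=c_i'(h)$, whenever $c_i(g)=c_i(h)$;
\item for each pair of gates with different vectors $c_i$, one inequality $c_i'(g)(a)\geq c_i'(h)(a)+1$, where $a$ and the order of the pair $g,h$ are chosen so that $c_i(g)(a)>c_i(h)(a)$;
\item $\sum_a c_i'(g)(a)\geq1$ for every $g$, if $E_i$ is AC.
\end{enumerate}\medskip
By (\ref{eq:coef}), these are linear constraints on $U_i'^*$, with coefficients and constants in $\{-1,0,1\}$. They are satisfied by $U_i^*$, and they imply the conditions of Lemma~\ref{lm:reweight} for $i$.

Let $I$ be the set of intruder $i$-sum gates and $J$ the set of all intruder gates. Then the set $F$ of Section~\ref{sec:paths} is exactly the set of positions of free weights. The other entries of $U_i$ lie between $-1$ and $2$. Theorem~\ref{thm:paths} gives new weights with $2^{O(m^2\log m)}$ bits, and Lemma~\ref{lm:reweight} shows that they define an attack.

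The decision procedure guesses a circuit of this size and checks that it is an attack. To do so it builds, gate by gate, a table of the distinct values, recording the head, the children and the coefficients of each. By Lemma~\ref{lm:origin}, children are always earlier entries of the table. Each coefficient is a sum of at most $2^m$ products of at most $m$ weights. So the check takes exponential time.
\qed

\section{Arithmetic with product inequalities}
\label{sec:arith}

A {\em monotone system} is a finite set of linear equations, with integer coefficients written in unary, and of inequalities $z\geq xy$. Its unknowns range over $\Nat$. We show that satisfiability of monotone systems is \NEXP-hard. All reductions are polynomial-time many-one reductions.

We go through the {\em bounded Diophantine problem}. An instance is a system of equations of the forms $x=1$, $x+y=z$ and $xy=z$, together with a number $m$ in unary. The question is whether there is a solution in $\Nat$ with all unknowns at most $2^{2^m}$.

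We do not claim the next two lemmas as new. The first uses the simulation technique of Bertoni, Mauri and Sabadini~\cite{BMS85}. The second applies the method of Manders and Adleman~\cite{MA78} to succinct instances, as Barros, Cadilhac and P\'erez~\cite{BCP26} have recently done for Presburger arithmetic with divisibility. We give proofs in the form that we need.

A {\em program} is a straight-line program over $\Nat$ which starts from $1$ and uses addition, subtraction (with non-negative result), multiplication, and quotient and remainder (with non-zero divisor). A program of length $\ell$ computes only numbers up to $2^{2^\ell}$.

\begin{lem}
\label{lm:table}
Given a quantified Boolean formula $\varphi$ with free variables $\xi_0,\ldots,\xi_{k-1}$, one can construct in polynomial time a program that computes $\sum_{i<2^k}\varphi(i)2^i$. Here $\varphi(i)\in\{0,1\}$ is the value of $\varphi$ on the binary digits of $i$.
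\end{lem}
\proof
Let $\varphi$ be in prenex form, with matrix built from $\neg$ and $\wedge$, and with bound variables $\xi_k,\ldots,\xi_{q-1}$, the last being innermost. We may assume $q\geq1$. Put $D=2^q$ and $L=2D^2$. A {\em table} is a vector $u\in\{0,1\}^D$. For $w\geq2$, its representation in base $w$ is $u(w)=\sum_{i<D}u_iw^i$. If $W\geq2w^D$, then
\begin{equation}
\label{eq:base}
u(w)=u(W)\bmod(W-w),
\end{equation}
since the two sides are congruent and $u(w)<w^D\leq W-w$. The entrywise conjunction of two tables is given by
\begin{equation}
\label{eq:and}
(u\wedge v)(w)=\Bigl(u(w^{D+1})\,v(w^{L-D})\bmod(w^L-1)\Bigr)\bmod w^D .
\end{equation}
To see this, note that the exponent attached to $u_iv_j$ is congruent to $i+D(i-j)$ modulo $L$. These $D^2$ integers are distinct and lie strictly between $-D^2$ and $D^2$. So their residues modulo $L$ are distinct, and the first remainder is the sum of the corresponding terms. The residue is less than $D$ exactly when $i=j$, and it then equals $i$.

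By (\ref{eq:base}) and (\ref{eq:and}), from tables in base $w^{LD}$ we can compute both the same tables and the conjunction of two of them in base $w$. The powers of $w$ that are needed are obtained by repeated squaring.

In any base $w$, the table of all ones is $\prod_{j<q}(1+w^{2^j})$. The table of $\xi_j$ is the same product with the $j$-th factor replaced by $w^{2^j}$. Negation is subtraction from the table of all ones. So we can compute the truth table of the matrix of $\varphi$.

We then remove the quantifiers, for $j=q-1,\ldots,k$. The current table vanishes from position $2^{j+1}$ on. The remainder and the quotient by $w^{2^j}$ give its two halves $u$ and $v$. A universal quantifier yields $u\wedge v$, and an existential one yields $u+v-(u\wedge v)$.

If $t$ conjunctions are needed in all, we start in base $2^{(LD)^t}$, which takes polynomially many squarings, and we finish in base $2$.
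\qed

\begin{lem}
\label{lm:dioph}
The bounded Diophantine problem is \NEXP-hard.
\end{lem}
\proof
Consider first an instance $c_1,\ldots,c_k,T$ of subset sum, with $k\geq1$. Let $Q=1+\sum c_i$, and let $e$ be the bit length of $kQ$. Let $m_i$ be the $e$-th power of the $i$-th prime, and put
$$
\theta_i=\lceil c_im_i/Q\rceil,\qquad M=\prod_i m_i,\qquad Z=\sum_i\theta_iM/m_i .
$$
The numbers $X$ with $X^2\bmod M=X$ are exactly those $X<M$ that are congruent to some $\epsilon_i\in\{0,1\}$ modulo each $m_i$, and every vector $\epsilon$ occurs. For such an $X$ we have $XZ\equiv M\alpha \pmod M$, where $\alpha=\sum\epsilon_i\theta_i/m_i$. Since $\sum 1/m_i<1/Q$,
$$
\frac{\sum\epsilon_ic_i}{Q}\ \leq\ \alpha\ <\ \frac{1+\sum\epsilon_ic_i}{Q}\ \leq\ 1 .
$$
So $XZ\bmod M=M\alpha$, and $\lfloor Q\alpha\rfloor=\sum\epsilon_ic_i$. Hence the instance is positive if and only if some $X$ satisfies
\begin{equation}
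\label{eq:ma}
X^2\bmod M=X\qquad\hbox{and}\qquad\lfloor Q\,(XZ\bmod M)/M\rfloor=T .
\end{equation}
The numbers $Q,M,Z,T$ are computable from the instance in logarithmic space. This is because iterated addition, iterated multiplication and division are~\cite{HAB02}, and the first $k$ primes can be found by trial division.

Now take a language in \NEXP. Padding its words to exponential length gives a language in \NP, which reduces to subset sum in logarithmic space. So, given an unpadded word and a position written in binary, the digit at that position of each of $Q,M,Z,T$ is computable in polynomial space. By the translation of polynomial space computations into quantified Boolean formulas~\cite{SM73}, we can construct in polynomial time four formulas that define these digits, with free variables for the position. Lemma~\ref{lm:table} gives programs for $Q,M,Z,T$.

Append the computation in (\ref{eq:ma}), with $X$ as an unknown, and turn each instruction into equations. A quotient $q$ and remainder $r$ of $a$ by $b$ are expressed by $a=bq+r$ and $r+s+1=b$. Any solution has $X<M$. So all its values are at most $2^{2^m}$, for some $m$ linear in the total length of the programs.
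\qed

We now remove the exact products. The idea is that a family of inequalities must all be tight if their sum is known to be tight. One exact multiplication by $c$ can be shared out in this way to give an exact multiplication by $c^2$.

\begin{prop}
\label{prop:monotone}
Satisfiability of monotone systems is \NEXP-hard.
\end{prop}
\proof
Take an instance of the bounded Diophantine problem, with parameter $m$. Introduce unknowns $C_j,P_j,Q_j$ for $j\leq m$, and $R_j$ for $j<m$. Impose $C_0=2$ and $Q_0=2P_0$, and for each $j<m$,
$$
\begin{array}{c}
R_j\geq C_jP_{j+1},\qquad Q_{j+1}\geq C_jR_j,\qquad C_{j+1}\geq C_jC_j,\\[3pt]
P_j=P_{j+1}+R_j+C_j,\qquad Q_j=R_j+Q_{j+1}+C_{j+1}.
\end{array}
$$
The sum of the three inequalities is $Q_j\geq C_jP_j$. So if $Q_j=C_jP_j$, all three are tight, and then $C_{j+1}=C_j^2$ and $Q_{j+1}=C_{j+1}P_{j+1}$. By induction, every solution has $C_m=2^{2^m}$ and $Q_m=C_mP_m$. Conversely, every value of $P_m$ extends to a solution: put $C_j=2^{2^j}$ and $Q_m=C_mP_m$, and define the other unknowns for decreasing $j$, making the inequalities tight.

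Keep the linear equations of the instance. For each of its unknowns $y$, add an unknown $\bar y$ and the equation $y+\bar y=C_m$. Replace its product equations $x_ry_r=z_r$ by
$$
z_r\geq x_ry_r,\qquad z_r'\geq x_r\bar y_r,\qquad \sum_r x_r=P_m,\qquad\sum_r(z_r+z_r')=Q_m,
$$
where the $z_r'$ are new. These inequalities sum to $Q_m\geq C_mP_m$, so they are all tight. The solutions of the monotone system therefore restrict to exactly the bounded solutions of the instance.
\qed

\section{Hardness and undecidability}
\label{sec:lower}

In this section, one of the sum theories of $E$ is AC or ACU. We write $+$ for its symbol and $\vect$ for its coefficient map. We let $\pi(u)$ be the restriction of $\vect(u)$ to the private names. We first check that the rest of $E$ is of no use to the intruder when the constraints mention only $+$.

\begin{lem}
\label{lm:proj}
Consider constraints $\Gamma_j\entail^? M_j$, for $j=1,\ldots,n$, with $\Gamma_1\subseteq\cdots\subseteq\Gamma_n$. Suppose all their terms are sums of private names and variables, and every variable of $\Gamma_j$ occurs in some $M_l$ with $l<j$. If $\Gamma_j\sigma\entail M_j\sigma$ for all $j$, then each $\pi(M_j\sigma)$ is an $\Nat$-linear combination of the vectors $\pi(t\sigma)$ with $t\in\Gamma_j$.
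\end{lem}
\proof
Define recursively that a message $u$ is {\em $j$-good} if $\pi(u)$ is such a combination, and all children of all members of the support of $\vect(u)$ are $j$-good. Public names are $j$-good. An alien message other than a name is $j$-good exactly when its children are.

The $j$-good messages are closed under the operations of the theory of $+$. They are also closed under every other operation. Indeed, the result of such an operation is a ground right side of $R$, or is reached from an argument by passing zero or more times to a child of an alien message, or is an alien message, other than a name, whose children are reached in this way.

We show that $M_j\sigma$ is $j$-good, by induction on $j$. Let $t\in\Gamma_j$. Each member of the support of $\vect(t\sigma)$ is a private name, or lies in the support of $\vect(M_l\sigma)$ for some $l<j$. As $l$-good messages are $j$-good, $t\sigma$ is $j$-good. Hence so is every message deducible from $\Gamma_j\sigma$.
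\qed

The example in the introduction produces one inequality $z\geq xy$. To combine many of them we must overcome the monotonicity of knowledge, which lets each input use all earlier outputs. We attach a {\em tag} to each group of outputs, and forbid an input to contain the tags of the groups it should not use. Bounds on the tags are chosen by the intruder at the start, when only some of the tags are known.

Take a monotone system with unknowns $v=(v_1,\ldots,v_p)$, equations $Av=c$ with $q$ rows, and inequalities
$$
v_{k(r)}\geq v_{i(r)}v_{j(r)}\qquad(r=1,\ldots,n),
$$
where we may assume $n\geq1$. Put $m=n+3$. The private names are $o$, the tags $t_1,\ldots,t_m$, and the members of
$$
D=\{e_1,\ldots,e_p,\ f_1,\ldots,f_q,\ a_1,\ldots,a_n,\ b_1,\ldots,b_n\}.
$$
Let $\omega=o+\sum_{d\in D}d$. For a message $u$, define $[u]\in\Int^D$ by $[u]_d=\pi(u)_d-\pi(u)_o$. This map is additive, and it sends $\omega$ and the tags to $0$. We identify each $d\in D$ with the unit vector $[d]$. For $g\in\Int^D$, let $\widehat g$ be the sum $ho+\sum_d(g_d+h)d$, where $h=1+\max_d|g_d|$. Then $[\widehat g]=g$.

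Define three linear maps from $\Int^p$ to $\Int^D$:
$$
\begin{array}{l}
L_1(v)=\sum_l v_le_l,\\[3pt]
L_2(v)=L_1(v)+\sum_r v_{i(r)}a_r+\sum_h(Av)_hf_h,\\[3pt]
L_3(v)=L_1(v)+\sum_r(v_{k(r)}a_r+v_{j(r)}b_r).
\end{array}
$$
For $s=1,2,3$, let $G_s$ be the set of terms $\widehat g$, where $g$ is the image under $L_s$ of a unit vector. Let $G_{3+r}=\{a_r\}$. We identify $c$ with $\sum_hc_hf_h\in\Int^D$. The executable system $C$ is given in Figure~\ref{fig:system}. It has polynomial size.

\begin{figure}[t]
\begin{enumerate}[(1)]
\item Output $\omega$. For $s=m,\ldots,1$: output $t_s$ and input $u_s$. Input $w_1,\ldots,w_4$.
\item For $s=1,\ldots,m$: output $g+t_s$ for every $g\in G_s$, and input $y_s$.
\item Output $y_{3+r}+b_r$ for every $r$. Input $z$.
\item Output all private names. Input $y_1',\ldots,y_m'$ and $z'$.
\end{enumerate}
$$
\begin{array}{ll}
\hbox{\bf T1:} & y_s+y_s'\approx u_s\qquad(s=1,\ldots,m)\\
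\hbox{\bf T2:} & z+z'\approx u_4\\
\hbox{\bf T3:} & y_2+w_1\approx y_1+y_4+\cdots+y_m+\widehat c+w_2\\
\hbox{\bf T4:} & y_3+w_3\approx y_1+z+w_4
\end{array}
$$
\caption{The constraint system encoding a monotone system}
\label{fig:system}
\end{figure}

\begin{lem}
\label{lm:encode}
The system $C$ is satisfiable if and only if the monotone system is.
\end{lem}
\proof
Suppose $C$ has a solution. We write each variable for its value, and apply Lemma~\ref{lm:proj} throughout. The inputs of step (1) are deduced from $\omega$ and tags, so $[w_1]=\cdots=[w_4]=0$. Also, $\pi(u_s)$ vanishes at $t_1,\ldots,t_{s-1}$, and by {\bf T1} so does $\pi(y_s)$. Hence the combination that gives $\pi(y_s)$ uses no output $g+t_{s'}$ with $s'<s$. It follows that
$$
[y_s]=L_s(v^s)\quad(s=1,2,3),\qquad\qquad[y_{3+r}]=\lambda_ra_r,
$$
for some $v^1,v^2,v^3\in\Nat^p$ and $\lambda_r\in\Nat$. In the same way, {\bf T2} shows that the combination for $\pi(z)$ uses no output containing $t_1$, $t_2$ or $t_3$. So
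\begin{equation}
\label{eq:z}
[z]=\sum_r\bigl(\nu_ra_r+\mu_r(\lambda_ra_r+b_r)\bigr)
\end{equation}
for some $\nu_r,\mu_r\in\Nat$.

Now apply $[\cdot]$ to {\bf T3} and {\bf T4}. The coordinates $e_l$ show that $v^1=v^2=v^3$; call this vector $v$. The other coordinates of {\bf T3} give $Av=c$ and $v_{i(r)}=\lambda_r$. Those of {\bf T4} give $v_{j(r)}=\mu_r$ and $v_{k(r)}=\nu_r+\lambda_r\mu_r$. So $v$ solves the monotone system.

Conversely, let $v$ be a solution. Put $\lambda_r=v_{i(r)}$, $\mu_r=v_{j(r)}$ and $\nu_r=v_{k(r)}-\lambda_r\mu_r$. For $s\leq3$, let $y_s$ be $\omega$ plus the combination of the outputs $g+t_s$, $g\in G_s$, with coefficients $v$. Then $[y_s]=L_s(v)$. Let
$$
y_{3+r}=\omega+\lambda_r(a_r+t_{3+r}),\qquad
z=\omega+\sum_r\bigl(\nu_r(a_r+t_{3+r})+\mu_r(y_{3+r}+b_r)\bigr).
$$
Take $u_s=h(\omega+t_s+\cdots+t_m)$. For large $h$, the differences $u_s-y_s$ and $u_4-z$ are non-empty sums of private names. They are deducible in step (4), and we take them for $y_s'$ and $z'$.

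Without the $w$'s, the two sides of {\bf T3} are sums of private names with the same image under $[\cdot]$. So they differ by an integer combination of $\omega$ and the tags. The same holds for {\bf T4}. Both differences can be made up by choosing for $w_1,\ldots,w_4$ suitable non-empty sums of $\omega$ and tags.
\qed

\begin{thm}[Complexity]
\label{thm:lower}
If one of the sum theories of $E$ is AC or ACU, then satisfiability of executable constraint systems modulo $E$ is \NEXP-complete. In particular, it is not in \NP. Hardness holds for systems without disequations whose terms are sums of names and variables.
\end{thm}
\proof
Combine Theorem~\ref{thm:upper}, Proposition~\ref{prop:monotone} and Lemma~\ref{lm:encode}. The classes \NP\ and \NEXP\ differ, by the nondeterministic time hierarchy theorem~\cite{SFM78}.
\qed

\begin{rem}
The exponential number of bits in Theorem~\ref{thm:upper} is needed. Apply the encoding to $v_1=2$ and $v_{r+1}\geq v_rv_r$, for $r=1,\ldots,n$. In every solution, the name $a_n$ occurs in $z$ with coefficient at least $2^{2^n}$.
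\end{rem}

The products in this encoding are inexact only because of the coefficients $\nu_r$ in (\ref{eq:z}). We cannot forbid $z$ to use $a_r+t_{3+r}$, because the output $y_{3+r}+b_r$ carries the same tag. A participant who can cancel is able to remove that tag.

Define a {\em system with cancellation} as in Definition~\ref{def:system}, but allowing also constraints $\Gamma_j\entail^? x_l+x_j$ with $l<j$. Each constraint still introduces exactly one variable, and the value of this variable is uniquely determined by the messages received.

\begin{thm}
\label{thm:undec}
If one of the sum theories of $E$ is AC or ACU, then satisfiability of systems with cancellation is undecidable.
\end{thm}
\proof
Solvability over $\Nat$ of linear equations together with equations $v_{k(r)}=v_{i(r)}v_{j(r)}$ is undecidable~\cite{Mat93}. Given such a system, modify Figure~\ref{fig:system} as follows.
\begin{enumerate}[$\bullet$]
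\item In step (1), input $u_0$ immediately after the output of $\omega$, and input $w_1',\ldots,w_n'$ at the end.
\item Replace $y_{3+r}$ by $w_r'+x_r$ in step (2) and in the tests, where $x_r$ is a new variable.
\item In step (3), output $x_r+b_r$ instead of $y_{3+r}+b_r$.
\item Replace {\bf T2} by $z+z'\approx u_0$.
\end{enumerate}\medskip
Lemma~\ref{lm:proj} still applies. In a solution we have $[w_r']=0$, so $[x_r]=\lambda_ra_r$ for some $\lambda_r\in\Nat$, as before. Now $\pi(u_0)$ vanishes at every tag, so the combination for $\pi(z)$ uses no output of step (2). Hence (\ref{eq:z}) holds with every $\nu_r=0$, and the proof of Lemma~\ref{lm:encode} gives a solution with exact products.

Conversely, given such a solution, take
$$
w_r'=\omega+\lambda_rt_{3+r},\qquad x_r=\omega+\lambda_ra_r,\qquad z=\omega+\sum_r\mu_r(x_r+b_r).
$$
Then $w_r'+x_r=2\omega+\lambda_r(a_r+t_{3+r})$ is deducible when it is needed, and $z$ contains no tag. Let $u_0$ be a large multiple of $\omega$, and choose the other values as before.
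\qed

\section{Exponentiation}
\label{sec:exp}

A common model of Diffie-Hellman key agreement, used for instance in Maude-NPA~\cite{EMM09}, multiplies exponents with an AC symbol that has no inverse. Suppose $E_1$ is AC, and write its symbol as a product. Let $E^{\expo}$ be $E$ extended with a new binary symbol $\expo$ and the equation
$$
\expo(\expo(x,y),z)\approx\expo(x,y\cdot z).
$$
This is not a disjoint combination, but our proofs need few changes.

\begin{thm}
\label{thm:exp}
Satisfiability of executable constraint systems modulo $E^{\expo}$ is \NEXP-complete.
\end{thm}
\proof
There is now a fourth form of message, $\expo(b,e)$, where $b$ is not of this form. Both $b$ and $e$ are unique. Its head is $\expo$. For the upper bound, we take its children to be $b$ and the members of the support of $\vect_1(e)$. We add gates $\expo(g_1,g_2)$, and count them as creative. Each child of the value of such a gate is the value of an argument or a child of that value. So Lemma~\ref{lm:origin} still holds.

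In Lemma~\ref{lm:few}, put $\delta_\expo(\expo(b,e))=\expo(\delta(b),\delta_1(e))$, where $\delta_1(e)$ is given by the same formula as before. On marked values with head $\expo$, let $\delta$ be $\delta_\expo$. On values with any other head, let $\delta_\expo$ be $\delta$. The map $\delta$ is injective for the same reason as before. By the equation for $\expo$, every gate $g=\expo(g_1,g_2)$ satisfies
$$
\delta_\expo(\val(g))=\expo\bigl(\delta_\expo(\val(g_1)),\,\delta_1(\val(g_2))\bigr).
$$
This shows that the protocol gates compute the new values correctly.

Let $g$ be an intruder gate of this kind. Either $\delta_\expo(\val(g_1))=\delta(\val(g_1))$, or $\val(g_1)$ is unmarked with head $\expo$, in which case $g_1$ is itself an $\expo$ gate. By induction, and the claim about $\delta_1$ in the proof of Lemma~\ref{lm:few}, we get $\delta_\expo(\val(g))=\expo(\delta(\val(d)),s)$. Here $d$ is an earlier intruder gate, and $s$ is a linear combination in $E_1$ of the new values of earlier intruder gates. So if $\val(g)$ is marked, we replace $g$ by one sum gate and one $\expo$ gate. This proves Lemma~\ref{lm:few} for $E^\expo$.

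Before changing weights, we insert an auxiliary $1$-sum gate $g^\circ$, with fixed weights, just before each gate $g=\expo(g_1,g_2)$. If $\val(g_1)$ does not have head $\expo$, then $g^\circ$ is $g_2$ with weight $1$. Otherwise $g^\circ$ is $h^\circ\cdot g_2$, where $h$ is the first gate with value $\val(g_1)$; this is an $\expo$ gate by Lemma~\ref{lm:origin}. Thus $\val(g)=\expo(b,\val(g^\circ))$ for some earlier value $b$.

In Lemma~\ref{lm:reweight}, add to the induction hypothesis that $\expo(b,e)'=\expo(b',e')$. In both cases of the definition of $g^\circ$, this gives $\val'(g)=\expo(b',\val'(g^\circ))$, where $b'$ does not have head $\expo$. By injectivity, this equals an earlier $v'$ exactly when $v=\val(g)$. So the induction goes through. In Lemma~\ref{lm:names}, we include the auxiliary gates in $G$, and also keep the values of the arguments of $\expo$ gates. The proof of Theorem~\ref{thm:upper} then applies, with the table recording $b$ and $\vect_1(e)$ for a value $\expo(b,e)$.

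For the lower bound, only Lemma~\ref{lm:proj} needs checking. There we take the children of $\expo(b,e)$ to be $b$ and $e$. The good messages are closed under $\expo$ because they are closed under products. The rest of Section~\ref{sec:lower} is unchanged.
\qed

\section{Conclusion and related work}
\label{sec:rel}

We have shown that bounded-session insecurity modulo AC is decidable for protocols whose participants use the operations of the theory, and that it is \NEXP-complete. The deciding feature is that knowledge only grows. An intruder who can use a message built from $x$ can also use $x$, so every product of coefficients comes with some slack. Theorem~\ref{thm:paths} exploits this slack, and Proposition~\ref{prop:monotone} shows that it can be removed up to a doubly exponential bound. A participant who can cancel removes it altogether.

The closest work is that of Bursuc, Comon-Lundh and Delaune~\cite{BCD07}. They related AC constraints to Diophantine systems, proved undecidability in general, and decided a class of {\em simple} systems defined by restricting how variables occur. Undecidability of well-formed constraints is thus their result. Theorem~\ref{thm:undec} serves to locate the boundary next to our decidable class. That class is defined in a different way from theirs, and we do not claim an inclusion between the two. It allows arbitrary terms in outputs and tests, and it is combined here with the usual cryptographic primitives.

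Constraints with variables as inputs and separate equations are used by Baudet~\cite{Baudet05} and by Chevalier and Rusinowitch~\cite{CR05}. The combination theorem of~\cite{CR05} assumes a decision procedure for each component, and so did not apply to AC. The replacement argument in Lemma~\ref{lm:few} is in the tradition of~\cite{RT03,CKRT03,CR05}. For Abelian groups and related monoidal theories, monotonicity is used to linearise constraints in~\cite{MS05,DLLT08}, and the case $S=\Int$ of Theorem~\ref{thm:paths} is a form of that idea. It depends on subtraction, and does not carry over to $\Nat$. Exponentiation with invertible exponents is treated in~\cite{MS05,CR08}.

Inequalities like (\ref{eq:concat}) are familiar from the theory of inverse M-matrices, as path product conditions~\cite{JS99}. Linear systems extended with inequalities $x\geq y^n$ are studied by Raya, Hamza and Kun\v{c}ak~\cite{RHK23}. Our hardness proof uses products of two different unknowns in an essential way. Its arithmetic starting point is due to~\cite{MA78,BMS85,BCP26}, as explained in Section~\ref{sec:arith}.

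Our theorems do not cover the blind signatures of~\cite{TGD10}, whose unblinding rule is not subterm convergent. Constraints for that theory, without AC symbols, are solved in~\cite{BCD14}. To combine the two, one would need a version of Lemma~\ref{lm:few} that shortens chains of unblinding steps. It would also be useful to find conditions, met by practical protocols, under which the coefficients of a minimal attack have only polynomially many bits.

\end{document}
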